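\documentclass[12pt]{article}
\usepackage{fullpage, amssymb, amsmath, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Suc}{Suc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\LV}{LV}
\DeclareMathOperator{\KL}{KL}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Exact Direct Product Theorems for Randomized Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How likely is a $Q$-query algorithm to solve all of $k$ independent instances of a problem? For every Boolean function, every $k$ and every $Q$, we determine this probability to within a factor of $300k^6$, by a formula that refers to one instance only. The result holds for each input distribution and for worst-case inputs, and it extends to all relations. It gives the exact amortized query cost of success probability $\gamma^k$ for every $\gamma\in(0,1)$. The best previous theorem, due to Ben-David and Blais, determined this cost for Boolean functions up to a constant factor, and only when $k$ is large in terms of $\gamma$.

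We also remove the restriction on $k$. We characterize the worst-case query complexity of $k$ copies of a Boolean function, up to absolute constants, for all $k$ and all success probabilities strictly between $2^{-k}$ and $1$. At both ends of this range our lower bounds exceed that of Ben-David and Blais by unbounded factors. Finally, we find the best possible tradeoff under the hypothesis of Drucker's direct product theorem.
\end{abstract}

\section{Introduction}

\subsection{Direct product theorems}

Given a function $f$, let $f^{\otimes k}$ be the task of evaluating $f$ on each of $k$ separate inputs. A \emph{direct product theorem (DPT)} bounds the success probability of resource-limited algorithms for $f^{\otimes k}$ in terms of the hardness of $f$. Our resource is the number of input bits queried. In the \emph{average-case} setting the inputs are independent samples from a distribution $\mu$. In the \emph{worst-case} setting the success guarantee must hold for every $k$-tuple. We write $R_p(f^{\otimes k})$ for the least query bound that allows success probability $p$.

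The early DPTs for queries kept the budget fixed as $k$ grows~\cite{IRW}, restricted the algorithm~\cite{NRS,Sha}, or measured hardness by block sensitivity~\cite{KSdW}. Shaltiel~\cite{Sha} showed that the most optimistic general statement is false, because an algorithm can move queries from easy instances to hard ones. Drucker~\cite{Dru} proved a DPT for all Boolean functions and all algorithms. If $T$ queries give success at most $1-\eps$ on $\mu$, then $\alpha\eps Tk$ queries give success at most $(2^{\alpha\eps}(1-\eps))^k$ on $\mu^{\otimes k}$. He deduced a worst-case DPT from this. Strong direct sum theorems, which concern high success probabilities, were later proved by Blais and Brody~\cite{BlB} and by Blanc, Koch, Strassle and Tan~\cite{BKST}.

The strongest general result we know is that of Ben-David and Blais~\cite{BB25}. Let $V_\gamma(f)$ be the maximum over $\mu$ of the least expected number of queries needed for success probability $\gamma$ on $\mu$. They proved that for Boolean $f$ and $1/2<\gamma<1$, in the worst-case setting,
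\[ R_{\gamma^k}(f^{\otimes k}) \ = \ \Omega(k\,V_\gamma(f)), \]
and that this is tight up to a constant factor once $k$ exceeds a constant times $\min\{2\gamma-1,1-\gamma\}^{-2}$. Related theorems have since been proved for information cost and tree size~\cite{ABB} and for quantum queries~\cite{BE}. For fixed $p\in(0,1)$, Suruga~\cite{Sur} showed that the worst-case ratio $R_p(f^{\otimes k})/k$ asymptotically lies between $p$ and $1$ times the zero-error expected query complexity, and asked for its limit. (He has since settled the analogous question for communication~\cite{Sur2}.)

Two gaps remain. First, a constant factor in the query bound can be an exponential factor in the success probability, so these results do not identify the rate at which success decays. Second, the characterization in~\cite{BB25} omits the range where $k$ is small in terms of $\gamma$, and there its lower bound can be far from the truth. We close both gaps.

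\subsection{Our results}

We work with total relations $P\subseteq X\times B$, where $X\subseteq\{0,1\}^n$. These include partial and non-Boolean functions. Let $\cM$ be $\{\mu\}$ in the average-case setting, and the set of all distributions on $X$ in the worst-case setting. Let $\Suc_Q(P^{\otimes k})$ be the best success probability of a $Q$-query randomized algorithm for $P^{\otimes k}$ in the chosen setting.

Following~\cite{BB25}, for $\lambda\geq0$ define the \emph{discounted score} of a single instance,
\[ Z(\lambda) \ := \ \max_{\cR}\ \min_{\nu\in\cM}\ \bE_{x\sim\nu,\ \cD\sim\cR}\Big[\one_{[(x,\cD(x))\in P]}\cdot e^{-\lambda\cost(\cD,x)}\Big]. \]
Here $\cR$ ranges over distributions on decision trees, and $\cost(\cD,x)$ is the number of queries $\cD$ makes on $x$. Put
\[ L(k,Q) \ := \ \sup_{\lambda\geq0}\Big(k\ln\frac1{Z(\lambda)}-\lambda Q\Big). \]
Our main theorem says that this one-instance quantity governs the $k$-fold problem.

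\begin{theorem}\label{main}
For every total relation $P\subseteq X\times B$, in either setting, and for all $k\geq1$ and $Q\geq0$,
\[ \frac{e^{-L(k,Q)}}{Kk^6} \ \leq \ \Suc_Q(P^{\otimes k}) \ \leq \ e^{-L(k,Q)}, \]
where $K:=7|B|(2\ln|B|+3)^2$. For Boolean functions, $K<300$.
\end{theorem}

The loss does not depend on $n$, $\mu$ or $Q$, and there is no slack in the query bound. The right-hand inequality is essentially the tensorization lemma of~\cite{BB25} combined with Markov's inequality. The new part is the left-hand inequality, which shows that no DPT can improve on this bound by more than a polynomial factor, for any relation or distribution.

Next we invert the formula. For $0<\gamma\leq1$, let
\[ C_\gamma \ := \ \sup_{\lambda>0}\ \frac1\lambda\ln\frac{\gamma}{Z(\lambda)}. \]
For example, parity on $n$ bits has $Z(\lambda)=\max\{1/2,e^{-\lambda n}\}$ in the worst case, so $C_\gamma=n\log_2(2\gamma)$ for $\gamma\geq1/2$. Let $\LV(P)$ be the least expected number of queries of an algorithm that never errs, measured on $\mu$ or on the worst input according to the setting.

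\begin{theorem}\label{amortized}
\begin{enumerate}
\item For every total relation $P$, in either setting, and all $\gamma,p\in(0,1)$,
\[ \lim_{k\to\infty}\frac{R_{\gamma^k}(P^{\otimes k})}{k}=C_\gamma, \qquad \lim_{k\to\infty}\frac{R_p(P^{\otimes k})}{k}=C_1=\LV(P). \]
\item Let $f$ be Boolean, let $1/2<\gamma<1$, and put $\rho:=(2\gamma-1)(1-\gamma)$. In the worst-case setting, whenever $k\rho\geq12\ln(3k)$,
\[ kC_\gamma \ \leq \ R_{\gamma^k}(f^{\otimes k}) \ \leq \ \Big(1+\frac{1716\ln(3k)}{k\rho}\Big)kC_\gamma. \]
\end{enumerate}
\end{theorem}

The second limit in part 1 answers Suruga's question. Part 2 replaces the constant factor in~\cite{BB25} by $1+o(1)$, uniformly in $f$, as soon as $k\gg\rho^{-1}\ln(1/\rho)$. The upper bound in~\cite{BB25} required $k=\Omega(\rho^{-2})$.

For smaller $k$ the right measure of one instance depends on $k$. Let $f$ be Boolean. Define $A(a,\eps)$ to be the least query bound of an algorithm with outputs in $\{0,1,?\}$ which, on every input, outputs ``?'' with probability at most $a$ and outputs the wrong bit with probability at most $\eps$. The \emph{bias} $\beta_x$ of an algorithm on $x$ is twice its success probability, minus one. Define $M_{k,\gamma}(f)$ as follows.
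\begin{itemize}
\item If $4/5\leq\gamma<1$, then $M_{k,\gamma}(f):=A\big(\min\{1/4,\ (1-\gamma^k)^{1/k}\},\ 1-\gamma\big)$.
\item If $1/2<\gamma<4/5$, put $\delta:=2\gamma-1$. Then $M_{k,\gamma}(f)$ is the least $c$ for which some $kc$-query algorithm for $f$ has, on every input $x$, bias $\beta_x\geq\delta$ and expected cost at most $c\beta_x/\delta$.
\end{itemize}

\begin{theorem}\label{allk}
For every (possibly partial) Boolean function $f$, every $k\geq1$ and every $1/2<\gamma<1$, in the worst-case setting,
\[ R_{\gamma^k}(f^{\otimes k}) \ = \ \Theta\big(k\cdot M_{k,\gamma}(f)\big). \]
The implied constants are absolute.
\end{theorem}

Random guessing achieves success $2^{-k}$, so the theorem covers every nontrivial success probability below $1$. Its lower bound is always at least that of~\cite{BB25}, up to a constant. Section~\ref{examples} shows that it can be larger by an unbounded factor, both as $\gamma\to1$ and as $\gamma\to1/2$.

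Lastly, we return to Drucker's hypothesis. For $\alpha\geq0$ and $0<\eps<1/2$, let
\[ F(\alpha,\eps) \ := \ \begin{cases} 2^{\alpha\eps}(1-\eps) & \text{if }\alpha\leq1/(1-\eps),\\ e^{-\KL(\alpha\eps\,\|\,2\eps)} & \text{if }1/(1-\eps)\leq\alpha\leq2,\\ 1&\text{if }\alpha\geq2,\end{cases} \]
where $\KL(r\|s):=r\ln\frac rs+(1-r)\ln\frac{1-r}{1-s}$.

\begin{theorem}\label{tradeoff}
Let $f$ be Boolean and $T>0$, and suppose $\Suc_T(f)\leq1-\eps$ on $\mu$. Then $\Suc_{\alpha\eps Tk}(f^{\otimes k})\leq F(\alpha,\eps)^k$ on $\mu^{\otimes k}$. For every $\alpha>0$ and $0<\eps<1/2$, this statement becomes false if $F(\alpha,\eps)$ is replaced by a smaller number.
\end{theorem}

Thus Drucker's base is exactly optimal for $\alpha\leq1/(1-\eps)$ and can be improved beyond that point. Exponential decay continues for all $\alpha<2$, whereas for small $\eps$ his bound becomes trivial near $\alpha=1.44$.

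\subsection{Our methods}

The natural way to attain a Chernoff-type bound is to choose the best $\lambda$, run the corresponding algorithm on every instance, and analyze the total cost by exponential tilting, as in Cram\'er's theorem~\cite{DZ}. This works if the tilted total cost lands just below $Q$. But different worst-case inputs need different values of $\lambda$, the optimal algorithm may jump as $\lambda$ varies, and individual costs may be so spread out that no useful concentration holds.

We use a discrete intermediate-value argument in place of concentration. We write down a long list of single-instance algorithms, cycling through the $k$ instances while $\lambda$ slowly rises. Any $k$ consecutive entries form an algorithm for $P^{\otimes k}$. As this window slides along the list, its tilted cost changes by one entry at a time, and in the last window it is likely to be at most $Q$. The first window with cost at most $Q$ is therefore either the initial one, which is undiscounted, or falls short of $Q$ by at most the cost of one instance. Our algorithm guesses that window, and there are only polynomially many to choose from.

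All our hardness results come from Drucker's martingale argument, which we state for an arbitrary payoff. Used with a discounted payoff, it recovers the tensorization lemma of~\cite{BB25}. For Theorem~\ref{allk} we use it in two further ways: with a cap on the height of the tree, and in reverse, to show that with noticeable probability \emph{every} lightly queried instance remains in doubt. Several other ingredients have precedents. Algorithms that may abort were used for direct sums in~\cite{BlB}, and ratios of cost to score were studied in~\cite{BB23}. Conditioning the cost on success, and running algorithms in sequence under a global cutoff, both appear in~\cite{BB25}.

\subsection{Organization of the paper}

Section~\ref{prelim} fixes notation and proves the martingale lemma. Sections~\ref{mainsec} through~\ref{tradeoffsec} prove Theorems~\ref{main} through~\ref{tradeoff}, in order. Section~\ref{questions} lists some open questions.

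\section{Preliminaries}\label{prelim}

\subsection{Randomized decision trees and query complexity}

Our decision trees never repeat a query, so for each problem there are finitely many. A randomized algorithm is a distribution over trees. For real $Q\geq0$, it is a \emph{$Q$-query algorithm} if all of its trees have height at most $Q$. An algorithm solves $P^{\otimes k}$ on $(x^1,\ldots,x^k)$ if its output $(b_1,\ldots,b_k)$ satisfies $(x^j,b_j)\in P$ for all $j$. In both settings, $\Suc_Q(P^{\otimes k})$ is the maximum over $Q$-query algorithms of the minimum success probability on $\mu_1\times\cdots\times\mu_k$, where $\mu_1,\ldots,\mu_k\in\cM$.

Let $Z_\mu(\lambda)$ be the discounted score for $\cM=\{\mu\}$. The minimax theorem gives $Z(\lambda)=\min_{\mu\in\cM}Z_\mu(\lambda)$. We write $Z^{\leq Q}_\mu$ and $Z^{\leq Q}$ for the same quantities with trees restricted to height at most $Q$.

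By guessing, or by reading the whole input, we get
\[ \max\{1/|B|,\ e^{-\lambda n}\} \ \leq \ Z(\lambda) \ \leq \ 1. \]
Hence $0\leq L(k,Q)\leq k\ln|B|$ and $0\leq C_\gamma\leq n$. Directly from the definitions, for $c\geq0$,
\begin{equation}\label{duality}
C_\gamma\leq c \quad\Longleftrightarrow\quad Z(\lambda)\geq\gamma e^{-\lambda c}\ \text{ for all }\lambda\geq0 \quad\Longleftrightarrow\quad e^{-L(k,kc)}\geq\gamma^k .
\end{equation}

For a single-instance algorithm, $\cost_x$ denotes its expected number of queries on $x$. If $f$ is Boolean, taking the majority of three independent runs triples the cost and changes the bias from $\beta$ to
\[ \varphi(\beta) \ := \ (3\beta-\beta^3)/2 . \]
On $[0,1]$ the function $\varphi$ is increasing and concave, with $\varphi(\beta)\geq\beta$. For $0\leq\beta\leq3/5$ we have $\varphi(\beta)\geq1.32\beta$.

\subsection{A martingale lemma}

Fix $\mu$. A \emph{view} is a string $u\in\{0,1,*\}^n$ recording the bits of an input seen so far. We consider only views of positive probability. Let $|u|$ be the number of bits seen, and let $\mu^{(u)}$ be $\mu$ conditioned on $u$.

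Given a nonnegative function $g$ on views, let $g_{\min}$ and $g_{\max}$ be the minimum and maximum, over single-instance trees, of the expected value of $g$ at the final view. The proof of the next lemma is that of~\cite[Section~3]{Dru}.

\begin{lemma}\label{product}
Run a decision tree on $(x^1,\ldots,x^k)\sim\mu^{\otimes k}$, and let $u^1,\ldots,u^k$ be its final views. Conditioned on the leaf reached, the inputs are independent with $x^j\sim\mu^{(u^j)}$. Moreover,
\[ g_{\min}^k \ \leq \ \bE\Big[\prod_{j=1}^kg(u^j)\Big] \ \leq \ g_{\max}^k . \]
\end{lemma}

\begin{proof}
The tuples reaching a given node are exactly those that agree with its $k$ views. This is a product set, so the claim about conditioning holds at every node.

Let $W(u)$ be the largest expected final value of $g$ that a single-instance tree can attain when it starts from view $u$ with input distribution $\mu^{(u)}$. Then $W(*^n)=g_{\max}$. Stopping at once is allowed, so $W(u)\geq g(u)$. Querying a specified bit and then continuing optimally is also allowed, so the expected value of $W$ after any one query is at most $W(u)$.

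Each query of the $k$-fold tree changes one view, and its answer is distributed according to that view alone. So the product of the $k$ values of $W$ has nonincreasing expectation. It starts at $g_{\max}^k$ and ends at a value that is at least $\prod_jg(u^j)$. For the other bound, define $W$ by a minimum and reverse each inequality.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainsec}

\subsection{The upper bound}

Without the cap on height, the next lemma is a consequence of the tensorization lemma in~\cite{BB25}.

\begin{lemma}\label{upper}
In either setting, $\Suc_Q(P^{\otimes k})\leq e^{\lambda Q}Z^{\leq Q}(\lambda)^k$ for all $\lambda\geq0$.
\end{lemma}

\begin{proof}
Choose $\mu\in\cM$ minimizing $Z_\mu^{\leq Q}(\lambda)$. It suffices to bound the success probability of a tree of height at most $Q$ on $\mu^{\otimes k}$. Let
\[ g(u) \ := \ \one_{[|u|\leq Q]}\cdot e^{-\lambda|u|}\cdot\max_{b\in B}\Pr_{y\sim\mu^{(u)}}[(y,b)\in P]. \]
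Cutting a tree at depth $\lfloor Q\rfloor$ cannot decrease its expected payoff, so $g_{\max}=Z_\mu^{\leq Q}(\lambda)$. At a leaf of the $k$-fold tree the inputs are independent and $\sum_j|u^j|\leq Q$. The conditional success probability is therefore at most $e^{\lambda Q}\prod_jg(u^j)$. Now apply Lemma~\ref{product}.
\end{proof}

Since $Z^{\leq Q}\leq Z$, optimizing over $\lambda$ gives $\Suc_Q(P^{\otimes k})\leq e^{-L(k,Q)}$.

\subsection{The matching algorithm}

We prove a bound in which the output alphabet does not appear.

\begin{lemma}\label{window}
Let $L:=L(k+1,Q)$. In either setting,
\[ \Suc_Q(P^{\otimes k}) \ \geq \ \frac{e^{-L}}{7k^4(L+3)^2}. \]
\end{lemma}

This implies Theorem~\ref{main}, because $L\leq L(k,Q)+\ln|B|$ and $L+3\leq(k+1)\ln|B|+3\leq k(2\ln|B|+3)$.

\begin{proof}
The case $Q=0$ follows from the case $Q=1/2$, since $\Suc_0=\Suc_{1/2}$ and $L(k+1,1/2)\leq L(k+1,0)$. So assume $Q>0$. Put $c:=Q/(k+1)$ and $\ell:=L/(k+1)$. By the definition of $L$,
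\begin{equation}\label{zlower}
Z(\lambda) \ \geq \ e^{-\ell-\lambda c}\qquad\text{for all }\lambda\geq0.
\end{equation}
For each $\lambda$, fix an algorithm $\cR_\lambda$ attaining the maximum in the definition of $Z(\lambda)$.

\medskip\noindent\emph{The algorithm.}
Let $\Delta:=1/(kc)$ and $m:=\lceil k(L+1)\rceil$. We use \emph{slots} $s=1,\ldots,(m+1)k$. Write $s=ik+j$ with $0\leq i\leq m$ and $1\leq j\leq k$, and assign to slot $s$ the instance $j(s):=j$ and the rate $\lambda_s:=i\Delta$. For $0\leq h\leq mk$, the \emph{window} $I_h:=\{h+1,\ldots,h+k\}$ contains exactly one slot for each instance. The number of windows is
\[ N \ := \ mk+1 \ \leq \ k^2(L+3). \]
The algorithm picks $h$ uniformly at random. For each $s\in I_h$ it runs $\cR_{\lambda_s}$ on instance $j(s)$, with fresh randomness. If it is about to exceed $Q$ queries, it stops and gives an arbitrary output.

\medskip\noindent\emph{Tilting.}
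Fix $\mu_1,\ldots,\mu_k\in\cM$. Let $p_s(t)$ be the probability that $\cR_{\lambda_s}$, on an input from $\mu_{j(s)}$, is correct and makes exactly $t$ queries. By~\eqref{zlower},
\[ z_s \ := \ \sum_tp_s(t)e^{-\lambda_st} \ \geq \ e^{-\ell-\lambda_sc}. \]
For the analysis only, introduce independent random variables $T_s$, one for each slot, with $\Pr[T_s=t]=p_s(t)e^{-\lambda_st}/z_s$. Then
\begin{equation}\label{tilt}
p_s(t) \ \geq \ e^{-\ell}\,e^{\lambda_s(t-c)}\Pr[T_s=t].
\end{equation}
Define $Y_s:=e^{\lambda_s(T_s-c)}$ and $S_h:=\sum_{s\in I_h}T_s$, and also set $Y_0:=1$. Summing~\eqref{tilt} over $t$ shows that
\begin{equation}\label{moment}
\bE[Y_s] \ \leq \ e^{\ell},
\end{equation}
and this holds for $s=0$ too. The $k$ runs in a window are independent. Multiplying~\eqref{tilt} over the window, and summing over cost vectors of total at most $Q$, we get
\begin{equation}\label{success}
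\Pr[\text{success}] \ \geq \ \frac{e^{-k\ell}}{N}\sum_{h=0}^{mk}\bE\Big[\one_{[S_h\leq Q]}\prod_{s\in I_h}Y_s\Big].
\end{equation}

\medskip\noindent\emph{The first affordable window.}
Let $H$ be the least $h$ with $S_h\leq Q$, and let $\mathcal E$ be the event that such an $h$ exists. All slots of the last window have rate $m\Delta$, and $m\Delta c=m/k\geq L+1$. So if $S_{mk}>Q=(k+1)c$, then $\prod_{s\in I_{mk}}Y_s>e^{L+1}$. By~\eqref{moment} and independence, this product has expectation at most $e^{k\ell}\leq e^L$. Markov's inequality gives
\[ \Pr[\mathcal E] \ \geq \ 1-1/e. \]

We claim that on $\mathcal E$,
\begin{equation}\label{crossing}
\prod_{s\in I_H}Y_s \ \geq \ \frac1{e\,Y_H}.
\end{equation}
If $H=0$, all rates in the window are $0$ and the product is $1$. Suppose $H=h\geq1$. Then $S_{h-1}>Q$, so
\[ S_h \ = \ S_{h-1}-T_h+T_{h+k} \ > \ (k+1)c-T_h. \]
Every $s\in I_h$ has $\lambda_h\leq\lambda_s\leq\lambda_h+\Delta$. Therefore
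\[ \sum_{s\in I_h}\lambda_s(T_s-c) \ \geq \ \lambda_hS_h-(\lambda_h+\Delta)kc \ \geq \ -\lambda_h(T_h-c)-1, \]
which is~\eqref{crossing}.

By~\eqref{moment}, $\bE[\one_{\mathcal E}Y_H]\leq\sum_{h=0}^{mk}\bE[Y_h]\leq Ne^\ell$. The Cauchy--Schwarz inequality now gives
\[ \bE\big[\one_{\mathcal E}/Y_H\big] \ \geq \ \frac{\Pr[\mathcal E]^2}{\bE[\one_{\mathcal E}Y_H]} \ \geq \ \frac{(1-1/e)^2}{Ne^\ell}. \]
Keeping only the term $h=H$ in~\eqref{success}, and using~\eqref{crossing}, we conclude that
\[ \Pr[\text{success}] \ \geq \ \frac{(1-1/e)^2}{e}\cdot\frac{e^{-(k+1)\ell}}{N^2} \ \geq \ \frac{e^{-L}}{7N^2}. \]
The algorithm did not depend on $\mu_1,\ldots,\mu_k$, so the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{amortized}}\label{amortsec}

\subsection{The limits}

Theorem~\ref{main} and~\eqref{duality} give, for every $k$,
\begin{equation}\label{sandwich}
kC_\gamma \ \leq \ R_{\gamma^k}(P^{\otimes k}) \ \leq \ kC_{\gamma e^v},
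\end{equation}
where the upper bound holds for any $v\geq\ln(Kk^6)/k$ with $\gamma e^v\leq1$.

The function $t\mapsto C_{e^t}$ on $(-\infty,0]$ is a bounded supremum of increasing affine functions. It is therefore convex, nondecreasing and lower semicontinuous. These properties make it continuous, including at $t=0$. Letting $k\to\infty$ in~\eqref{sandwich} proves the first limit.

Next we show $C_1=\LV(P)$. Applying Jensen's inequality to an optimal errorless algorithm gives $Z(\lambda)\geq e^{-\lambda\LV(P)}$, so $C_1\leq\LV(P)$. For the converse, fix $\mu$ and let $\LV_\mu$ be the average-case value. There are finitely many trees, and each tree that errs on $\mu$ has score bounded away from $1$. So for small $\lambda$ the best tree is errorless, and
\[ Z_\mu(\lambda) \ = \ 1-\lambda\LV_\mu+O(\lambda^2)\qquad\text{as }\lambda\to0. \]
Hence $C_1\geq\LV_\mu$ for every $\mu\in\cM$. In the worst-case setting, the supremum of $\LV_\mu$ over distributions of full support equals $\LV(P)$, by the minimax theorem applied to the errorless trees.

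For fixed $p$, the lower bound in~\eqref{sandwich} gives $R_p(P^{\otimes k})/k\geq C_{p^{1/k}}$, which tends to $C_1$. In the other direction, run an optimal errorless algorithm on each instance and stop after $k\LV(P)+nk^{2/3}$ queries. By Chebyshev's inequality, this succeeds with probability tending to $1$. Part 1 is proved.

\subsection{A uniform bound for Boolean functions}

From here until the end of Section~\ref{allksec}, $f$ is Boolean and the setting is worst-case. To prove part 2 we must control how fast $C_\gamma$ grows with $\gamma$. The first step converts a discounted score into a linear guarantee on each input.

\begin{lemma}\label{linear}
For $\lambda>0$ and $0\leq Q\leq\infty$, there is a $Q$-query algorithm for $f$ such that, on every input $x$,
\[ \beta_x-\frac\lambda4\cost_x \ \geq \ 2Z^{\leq Q}(\lambda)-1. \]
\end{lemma}

\begin{proof}
The left side is linear in the algorithm. By the minimax theorem, it suffices to find for each $\mu$ a tree that satisfies the inequality on average over $\mu$. Take a tree $\cD$ attaining $Z_\mu^{\leq Q}(\lambda)$. Cut it at depth $\lfloor1/\lambda\rfloor$, and label each leaf with the likelier value of $f$.

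Consider a leaf of the new tree, with depth $t\leq1/\lambda$ and conditional bias $b\geq0$. We claim that twice the discounted score of $\cD$, conditioned on reaching this node, is at most $1+b-\lambda t/4$. If the node is a leaf of $\cD$, that quantity is at most
\[ (1+b)e^{-\lambda t} \ \leq \ 1+b-(1-e^{-\lambda t}) \ \leq \ 1+b-\lambda t/2. \]
Otherwise $\cD$ makes more than $1/\lambda$ queries, and the quantity is at most $2/e<3/4\leq1+b-\lambda t/4$. Averaging the claim over the leaves completes the proof.
\end{proof}

Let $G(z):=z+(2z-1)(1-z)/2$. On $[1/2,1]$ we have $1/2\leq G'\leq3/2$ and $G\leq1$.

\begin{lemma}\label{boost}
For $1/2<\gamma<1$, we have $C_{G(\gamma)}\leq144\,C_\gamma$.
\end{lemma}

\begin{proof}
We first show that $Z(\lambda/48)\geq G(Z(\lambda))$ for $\lambda>0$. Put $\delta:=2Z(\lambda)-1\in[0,1]$. The algorithm of Lemma~\ref{linear}, with $Q=\infty$, has $\beta_x\geq\delta$ and $\cost_x\leq4(\beta_x-\delta)/\lambda$. Take the majority of three runs, and let $\sigma_x$ be its discounted score on $x$ at rate $\lambda/48$. Since $e^{-y}\geq1-y$,
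\[ 2\sigma_x-1 \ \geq \ \varphi(\beta_x)-2\cdot\frac{\lambda}{48}\cdot3\cost_x \ \geq \ \varphi(\beta_x)-\frac{\beta_x-\delta}2. \]
The last expression is concave in $\beta_x\in[\delta,1]$, so it is at least
\[ \min\{\varphi(\delta),\ (1+\delta)/2\} \ \geq \ \delta+\delta(1-\delta)/2 \ = \ 2G(Z(\lambda))-1, \]
as required.

Now let $c:=C_\gamma$. By~\eqref{duality}, $Z(48\lambda)\geq\gamma-48\lambda c$. Hence
\[ Z(\lambda) \ \geq \ G(Z(48\lambda)) \ \geq \ G(\gamma)-72\lambda c. \]
Since $Z(\lambda)\geq1/2$, this gives $\ln(G(\gamma)/Z(\lambda))\leq G(\gamma)/Z(\lambda)-1\leq144\lambda c$.
\end{proof}

To finish, note that $G(\gamma)-\gamma=\rho/2$ and $G(\gamma)\leq1$, so $\gamma e^{\rho/2}\leq G(\gamma)$. By Lemma~\ref{boost} and the convexity of $t\mapsto C_{e^t}$,
\[ C_{\gamma e^v} \ \leq \ (1+286v/\rho)\,C_\gamma\qquad\text{for }0\leq v\leq\rho/2. \]
Take $v:=6\ln(3k)/k$. This is at least $\ln(300k^6)/k$, and it is at most $\rho/2$ by hypothesis. Substituting into~\eqref{sandwich} proves part 2. \qed

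\section{Proof of Theorem~\ref{allk}}\label{allksec}

If $f$ is constant then both sides are $0$, so assume it is not. Put $p:=\gamma^k$ and $Q:=R_p(f^{\otimes k})$. Since $p>2^{-k}$, we have $Q\geq1$. Lemma~\ref{upper} gives $Z^{\leq Q}(\lambda)\geq\gamma e^{-\lambda Q/k}$. So by Lemma~\ref{linear}, for each $\lambda>0$ there is a $Q$-query algorithm for $f$ with
\begin{equation}\label{extract}
\beta_x-\frac\lambda4\cost_x \ \geq \ 2\gamma e^{-\lambda Q/k}-1\qquad\text{for all }x.
\end{equation}

\subsection{Small bias}

Suppose $\gamma<4/5$, so that $\delta=2\gamma-1<3/5$.

\medskip\noindent\emph{Lower bound.}
Use~\eqref{extract} with $\lambda:=k\delta/(4Q)$. Its right side is at least $(1+\delta)(1-\delta/4)-1\geq\delta/2$. Thus $\beta_x\geq\delta/2$ and $\cost_x\leq16(Q/k)\beta_x/\delta$. Apply three nested rounds of majority-of-three. No bias decreases, and every bias becomes at least $\delta$ because $1.32^3>2$. Heights and costs grow by a factor of at most $27$. Hence $M_{k,\gamma}(f)\leq432\,Q/k$.

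\medskip\noindent\emph{Upper bound.}
Let $c:=M_{k,\gamma}(f)$, which is positive. Let $\cR$ be the majority of three runs of the algorithm in the definition of $c$. Then $\cR$ is a $3kc$-query algorithm whose own biases and costs satisfy
\[ \beta_x\geq1.32\delta,\qquad\cost_x\leq3c\beta_x/\delta. \]
Process the $k$ instances in order. If at most $120kc$ queries have been made so far, run $\cR$ on the next instance, and otherwise guess a random bit for it. This uses at most $123kc$ queries.

Fix the inputs, and write $\beta_j$ for the bias of $\cR$ on $x^j$. Let $T_1,\ldots,T_k$ be independent, with $T_j$ distributed as the cost of $\cR$ on $x^j$ conditioned on a correct answer. That event has probability at least $1/2$, so $\bE[T_j]\leq6c\beta_j/\delta$. Let
\[ J \ := \ \{j\in[k]:\ T_1+\cdots+T_{j-1}\leq120kc\}. \]
A run on $x^j$ is correct and costs $t$ with probability $\frac12(1+\beta_j)\Pr[T_j=t]$, and a guess is correct with probability $\frac12$. Summing over executions and applying Jensen's inequality,
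\[ \Pr[\text{success}] \ = \ 2^{-k}\,\bE\Big[\prod_{j\in J}(1+\beta_j)\Big] \ \geq \ 2^{-k}e^{\Phi},\qquad\Phi:=\bE\Big[\sum_{j\in J}\ln(1+\beta_j)\Big]. \]
It remains to show that $\Phi\geq k\ln(1+\delta)$.

If $\Pr[J=[k]]\geq0.9$, then $\Phi\geq0.9\,k\ln(1+1.32\delta)\geq k\ln(1+\delta)$. Here we used $(1+\delta)^{10/9}\leq1+1.32\delta$ on $[0,3/5]$, which follows from convexity by checking the endpoints.

Otherwise, $\sum_{j\in J}T_j>120kc$ with probability at least $0.1$. The event $[j\in J]$ is independent of $T_j$, so
\[ 12kc \ \leq \ \sum_j\Pr[j\in J]\,\bE[T_j] \ \leq \ \frac{6c}\delta\,\bE\Big[\sum_{j\in J}\beta_j\Big]. \]
Since $\ln(1+\beta)\geq\beta/2$ on $[0,1]$, we get $\Phi\geq k\delta\geq k\ln(1+\delta)$. Thus $Q\leq123k\,M_{k,\gamma}(f)$.

\subsection{Small error}

Now suppose $\gamma\geq4/5$. Put $\eps:=1-\gamma$, $\eta:=1-p$ and $a:=\min\{1/4,\eta^{1/k}\}$, so that $M_{k,\gamma}(f)=A(a,\eps)$. We need a routine amplification lemma.

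\begin{lemma}\label{amplify}
If $0<a_0,\eps_0\leq1/4$, then $A(a_0^8,\eps_0^8)\leq1600\,A(a_0,\eps_0)$.
\end{lemma}

\begin{proof}
Make $r:=1600$ runs. Output ``?'' if at least half of them do, and otherwise output a most frequent bit. By the Chernoff bound, ``?'' has probability at most $(4a_0(1-a_0))^{r/2}\leq a_0^{r/10}\leq a_0^8$.

A wrong output requires more than $r/4$ wrong runs, and at least as many wrong runs as correct ones. If $\eps_0\leq2^{-8}$, the first condition has probability at most $2^r\eps_0^{r/4}\leq\eps_0^{r/8}\leq\eps_0^8$. If $\eps_0>2^{-8}$, note that in each run the probability of a correct bit exceeds that of a wrong bit by at least $1/4$. By Hoeffding's inequality, the second condition has probability at most $e^{-r/32}<2^{-64}<\eps_0^8$.
\end{proof}

\noindent\emph{Upper bound.}
Take an optimal algorithm for $A(a^8,\eps^8)$. On each instance in turn, repeat it until it outputs a bit, allowing $2k$ runs in total. By Lemma~\ref{amplify}, this makes at most $3200k\,A(a,\eps)$ queries.

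Consider the same process with no limit on the number of runs. The final answers are independent of the numbers of runs. All answers are correct with probability at least
\[ (1-2\eps^8)^k \ \geq \ (1-\eps/2)^k \ \geq \ \sqrt p. \]
More than $2k$ runs are needed only if at least $k$ of the first $2k$ runs output ``?''. This has probability at most
\[ (4a^8)^k \ \leq \ a^k/2 \ \leq \ (1-p)/2 \ \leq \ 1-\sqrt p. \]
So the limited process succeeds with probability at least $p$.

\medskip\noindent\emph{Lower bound when $\eta\geq2^{-8k}$.}
Here $a\geq2^{-8}$. Use~\eqref{extract} with $\lambda:=k\eps/(4Q)$. Its right side is at least $1-5\eps/2$. So on every input the algorithm errs with probability at most $5\eps/4\leq1/4$, and $\cost_x\leq10\eps/\lambda=40Q/k$. Make it output ``?'' if it is about to exceed $160Q/k$ queries. By Markov's inequality, $A(1/4,5\eps/4)\leq160Q/k$. Since $4^{-8}\leq a$ and $(5\eps/4)^8\leq\eps$, Lemma~\ref{amplify} gives $A(a,\eps)=O(Q/k)$.

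\medskip\noindent\emph{Lower bound when $\eta<2^{-8k}$.}
Here $a=\eta^{1/k}$ and $\eps\geq\eta/k\geq\eta^2$. Put $a_0:=a^{1/4}$ and $\eps_0:=\eta^{1/4}$, both at most $1/4$, and let $T:=\lfloor Q/k\rfloor$. We show that $A(a_0,\eps_0)\leq T$. Lemma~\ref{amplify} then gives
\[ A(a,\eps) \ \leq \ A(a^2,\eta^2) \ \leq \ 1600\,Q/k. \]

Suppose instead that $A(a_0,\eps_0)>T$. Then every $T$-query algorithm satisfies
\begin{equation}\label{hard}
\frac{\Pr[\text{output is ?}]}{a_0}+\frac{\Pr[\text{output is the wrong bit}]}{\eps_0} \ > \ 1
\end{equation}
on some input. By the minimax theorem, there is a distribution $\mu$ on which~\eqref{hard} holds for every tree of height at most $T$.

Call a view $u$ \emph{doubtful} if both values of $f$ have probability at least $\eps_0/2$ under $\mu^{(u)}$. Given a tree of height at most $T$, label its doubtful leaves ``?'' and its other leaves with the likelier value. It then outputs the wrong bit with probability at most $\eps_0/2$. By~\eqref{hard}, it reaches a doubtful leaf with probability greater than $a_0/2$.

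Let $g(u):=1$ if $|u|>T$ or $u$ is doubtful, and $g(u):=0$ otherwise. Cutting a tree at depth $T$ cannot increase its expected payoff, so $g_{\min}\geq a_0/2$. Now take any tree of height at most $Q$ for $f^{\otimes k}$, and run it on $\mu^{\otimes k}$. By Lemma~\ref{product}, with probability at least $(a_0/2)^k$ all $k$ final views have $g=1$. Some instance always receives at most $T$ queries, and on this event its view is doubtful. The tree therefore errs with probability at least
\[ (a_0/2)^k\cdot\eps_0/2 \ = \ 2^{-k-1}\eta^{1/2} \ > \ \eta. \]
By averaging, every $Q$-query randomized algorithm errs with probability greater than $\eta$ on some input. This contradicts the definition of $Q$, and Theorem~\ref{allk} is proved. \qed

\subsection{Comparison with the earlier lower bound}\label{examples}

For parity on $n$ bits we have $V_\gamma\leq\delta n$, since an algorithm may read everything with probability $\delta=2\gamma-1$ and guess otherwise. But positive bias on all inputs requires height $n$, so $M_{k,\gamma}\geq n/k$ for $\gamma<4/5$. The ratio is unbounded as $k\delta\to0$.

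For the other extreme, let $n$ be even and let the input be a pair of $n$-bit strings. One string is all zeros, the other has weight $n/2$, and $f$ says which is which. Sampling random positions until a $1$ appears shows that $V_\gamma(f)\leq4$ for all $\gamma$.

Now take $\gamma^k=1-2^{-tk}$ for an integer $3\leq t\leq n/4$, so that $a=2^{-t}$ and $\eps\leq2^{-t}$. Sampling $t$ positions in both strings gives $A(a,\eps)\leq2t$. Conversely, on a uniformly random input with either value of $f$, a tree of height $T\leq n/4$ sees only zeros with probability at least $3^{-T}$. Its answer on that path is ``?'' or is wrong for one of the two values. This forces $a+\eps\geq3^{-T}/2$, so $A(a,\eps)=\Omega(t)$. Theorem~\ref{allk} gives $R_{\gamma^k}(f^{\otimes k})=\Theta(tk)$, while $kV_\gamma(f)\leq4k$.

\section{Proof of Theorem~\ref{tradeoff}}\label{tradeoffsec}

We first note that
\begin{equation}\label{Fformula}
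F(\alpha,\eps) \ = \ \min_{1/2\leq\theta\leq1}\ \theta^{-\alpha\eps}(1-2\eps+2\eps\theta).
\end{equation}
Indeed, the logarithm of the objective is convex in $\ln\theta$. For $1/(1-\eps)\leq\alpha\leq2$ its derivative vanishes at $\theta=\alpha(1-2\eps)/(2-2\alpha\eps)\in[1/2,1]$. For smaller $\alpha$ the minimum is at $\theta=1/2$, and for larger $\alpha$ it is at $\theta=1$.

Fix $\theta\in[1/2,1]$, and choose $\lambda$ with $e^{-\lambda T}=\theta$. For a single-instance tree, let $r$ be the probability that it answers correctly within $T$ queries, and let $w$ be the probability that it makes more than $T$ queries. Then $r+w\leq1$. Cutting the tree at depth $\lfloor T\rfloor$ and guessing shows that $r+w/2\leq1-\eps$. So its discounted score is at most
\[ r+\theta w \ = \ (2-2\theta)(r+w/2)+(2\theta-1)(r+w) \ \leq \ 1-2\eps+2\eps\theta. \]
The upper bound in Theorem~\ref{main}, together with~\eqref{Fformula}, gives $\Suc_{\alpha\eps Tk}(f^{\otimes k})\leq F(\alpha,\eps)^k$.

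For optimality we use Shaltiel's example~\cite{Sha}, in the form given in~\cite{Dru}. For an integer $T$, take $T+2$ independent bits, where $x_1=0$ with probability $2\eps$ and the others are uniform. The function equals $x_2$ when $x_1=1$, and $x_2\oplus\cdots\oplus x_{T+2}$ when $x_1=0$. With $T$ queries the parity cannot be predicted, so $\Suc_T(f)\leq1-\eps$.

After reading $x_1$ and $x_2$, an algorithm that finds $x_1=0$ may either guess or read the remaining $T$ bits. With $\theta:=e^{-\lambda T}$, this shows that for all $\lambda\geq0$,
\[ Z(\lambda) \ \geq \ e^{-2\lambda}\max\{1-\eps,\ 1-2\eps+2\eps\theta\}. \]
Take $T$ large enough that $\alpha':=\alpha-2/(\eps T)\geq0$. Then
\[ e^{\lambda\alpha\eps T}Z(\lambda) \ \geq \ \theta^{-\alpha'\eps}\max\{1-\eps,\ 1-2\eps+2\eps\theta\} \ \geq \ F(\alpha',\eps). \]
For $\theta\geq1/2$ the last step is~\eqref{Fformula}, and for $\theta<1/2$ it follows by comparison with $\theta=1/2$. The lower bound in Theorem~\ref{main} now gives
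\[ \Suc_{\alpha\eps Tk}(f^{\otimes k}) \ \geq \ F(\alpha',\eps)^k/(300k^6). \]
Since $F$ is continuous in $\alpha$, choosing $T$ large and then $k$ large rules out any smaller base. \qed

\section{Questions for future work}\label{questions}

\begin{enumerate}
\item We have not tried to optimize the factor $k^6$ in Theorem~\ref{main}. Classical large-deviation estimates suggest that some problems lose a factor of order $\sqrt k$. Is $O(\sqrt k)$ always enough for Boolean functions?

\item Theorem~\ref{allk} relies on majority voting, so it is limited to the worst-case setting and Boolean outputs. Is there a characterization for all $k$ that covers relations?

\item What is the exact worst-case exponent for the XOR of $k$ copies? Our algorithm relies on the fact that a badly chosen window cannot cancel the contribution of a good one. This fails for XOR, where the bias on a given input can be negative.
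\end{enumerate}

\end{document}
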